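\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
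\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Theta series and isometry groups]{Theta series and isometry groups of arithmetic manifolds without geodesic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calM$ be a closed arithmetic manifold which is either real hyperbolic of type~II and dimension $n\ge5$, or complex hyperbolic of the simplest type and dimension $n\ge2$. We prove that a finite group $G$ is the full isometry group of infinitely many manifolds commensurable with $\calM$ whenever the quotient of $G$ by its Fitting subgroup is a section of a congruence quotient. In every dimension this gives all finite groups with nilpotent commutator subgroup, and it gives an arbitrary finite group once $n\ge C\log|G|$. In place of the free quotients used in earlier constructions, the proof uses nilpotent quotients of large class, obtained from quadratic relations between theta series.
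\end{abstract}

\maketitle

\section{Introduction}

If $X$ is a real or complex hyperbolic space and $B$ is a torsion-free lattice in $H=\Isom(X)$, then the isometry group of $B\backslash X$ is the finite group $N_H(B)/B$. Every finite group arises in this way from a real hyperbolic manifold of any given dimension $n\geq 2$. This is due to Greenberg \cite{Gr} for $n=2$, to Kojima \cite{Ko} for $n=3$, and to Belolipetsky and Lubotzky \cite{BL} in general. Belolipetsky and Cheetham-West \cite{BC} recently showed that the manifold can be chosen arithmetic of type~I, and Lubotzky and Stover \cite{LS} treated complex hyperbolic surfaces.

The constructions in \cite{BC,BL,LS} start from a lattice that maps onto a non-abelian free group. In the real case this map comes from a totally geodesic hypersurface. There are two large families of arithmetic manifolds without such hypersurfaces:
\begin{enumerate}
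\item real hyperbolic manifolds of type~II, which exist in all odd dimensions, and for which the realization problem is posed in \cite[Section~4]{BC};
\item complex hyperbolic manifolds of the simplest type. The problem for complex hyperbolic spaces is posed at the end of \cite{BL}. Free quotients are known only for special lattices in small dimensions (see \cite{De}).
\end{enumerate}

A commensurability class in either family is defined by a simply connected semisimple $\bbQ$-group $\bG$. We call a finite group $A$ a \emph{congruence section} of $\bG$ if there are a finite set $S$ of primes, a compact subgroup $\tilde A$ of $\prod_{p\in S}\bG(\bbQ_p)$, and a continuous epimorphism $\tilde A\to A$ which is trivial on those elements that are central in the product. Write $F(G)$ for the largest nilpotent normal subgroup of a finite group $G$. Our main result is:

\begin{theorem}\label{main}
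Let $\calM$ be a closed arithmetic manifold which is either real hyperbolic of type~II and dimension $n\ge5$, or complex hyperbolic of the simplest type and complex dimension $n\ge2$. Let $G$ be a finite group such that $G/F(G)$ is a congruence section of the associated group $\bG$. Then there are infinitely many closed manifolds $\calM'$ commensurable with $\calM$ such that $\Isom(\calM')\cong G$.
\end{theorem}

There is no condition on $F(G)$, on the action of $G$ on it, or on the extension. Since every finite abelian group is a congruence section, we get a result that is uniform in the dimension.

\begin{corollary}\label{cor1}
Every finite group with nilpotent commutator subgroup is the full isometry group of infinitely many manifolds in each of these commensurability classes. In particular, this holds for all supersolvable and all metabelian groups.
\end{corollary}

For an arbitrary group $G$, the quotient $G/F(G)$ acts faithfully on the product of the chief factors of $G$. This leads to a logarithmic bound on the dimension.

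\begin{corollary}\label{cor2}
There is an absolute constant $C$ such that the conclusion of Theorem~\ref{main} holds for every finite group $G$ with $n\ge C\log|G|$. If $G$ is solvable, it suffices that $n\ge4\log_2|G|+7$.
\end{corollary}

These results do not settle the two problems completely. For a fixed large $n$ we do not obtain all alternating groups, or solvable groups of unbounded Fitting length, and we do not know whether they occur.

Our starting point is the family of closed $1$-forms constructed from the Weil representation by Kazhdan \cite{Ka} (see also \cite[Chapter~VIII]{BW}). Li and Millson \cite{LM} and Raghunathan and Venkataramana \cite{RV} showed that manifolds of type~II also have congruence covers with positive first Betti number. Stover and Toledo \cite{ST} used cup products of such classes to produce two-step nilpotent quotients of central extensions of complex hyperbolic lattices. We use the fact that the wedge product of two theta forms is a theta series attached to a plane, and does not depend on how this plane is split into two orthogonal lines. Running the Gram--Schmidt process on a basis of $\bbQ^r$ in all possible orders then gives a flat unipotent connection of length $r$, whose holonomy is given by Chen's iterated integrals \cite{Ch}. We find $G$ as a section of the holonomy group by the wreath product embedding of Krasner and Kaloujnine \cite{KK}. As in \cite{BC,BL}, the remaining task is to remove all other symmetries, first inside a maximal lattice and then in $H$. We do this by a Frattini argument instead of by counting subgroups.

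Section~\ref{sec:prelim} contains the facts about arithmetic groups and theta forms that we need. Section~\ref{sec:norm} gives two tools for computing normalizers. The theorem and its corollaries are proved in Section~\ref{sec:isom}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic subgroups.}
Let $k$ be a totally real number field. In the complex case let $D$ be a CM extension of $k$, and let $V=D^{n+1}$. In the real case let $D$ be a quaternion division algebra over $k$ which splits at all real places, and let $V=D^{(n+1)/2}$. Let $h$ be a skew-Hermitian form on $V$ whose special unitary group is $\SU(n,1)$, respectively $\mathrm{SO}(n,1)$, at one real place and is compact at the others (see \cite{BBKS} for the real case). Let $\bG$ be the simply connected cover of $\SU(V,h)$, regarded as a group over $\bbQ$, and let $\frg$ be its Lie algebra. We assume that $\bG$ is anisotropic, which is automatic in the real case. From now on a \emph{lattice} is a subgroup of $H$ commensurable with the image of $\bG(\bbZ)$. Torsion-free subgroups of $\bG(\bbQ)$ are identified with their images in $H$.

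We use the following standard facts \cite{Bo,PR}. The commensurator of a lattice acts faithfully on $\bG$ by $\bbQ$-automorphisms, and so preserves the congruence topology. A lattice has compact closure in $\Aut(\frg\otimes\bbQ_p)$, and for almost all $p$ it preserves the principal congruence subgroup $\bG(p\bbZ_p)$. The normalizer of a lattice is a lattice, and every lattice lies in a maximal one. The group $\bG(\bbQ)$ is dense in $\bG(\bbA_f)$, and compact open subgroups of $\bG(\bbA_f)$ have finite abelianization. We also need property $(\tau)$ \cite{BS,Cl}: there is $\epsilon>0$ such that the first non-zero Laplace eigenvalue of $\Gamma\backslash X$ is at least $\epsilon$ for all congruence subgroups $\Gamma<\bG(\bbQ)$.

Let $\mathcal H$ be the direct limit of the spaces $H^1(\Gamma,\bbC)$ over the congruence subgroups. The transition maps are injective, and the action of $\bG(\bbQ)$ on $\mathcal H$ extends to a smooth action of $\bG(\bbA_f)$.

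\subsection{The Weil representation.}
The form $\langle\ ,\ \rangle=\mathrm{Tr}_{D/\bbQ}\,h$ makes $V$ a symplectic space over $\bbQ$. Fix a Lagrangian decomposition of $V$, and let $Y$ be one of its summands. In the real case choose a CM extension of $k$ inside $D$. Viewing $V$ as a vector space over this field maps $\bG$ to a special unitary group of signature $(n,1)$ at one real place and compact at the others. Thus in both cases $X$ is a totally geodesic subspace of the complex hyperbolic $n$-space $X_\bbC$.

The metaplectic cover splits over unitary groups, compatibly with rational points \cite[Section~3.1]{GR}. Hence for each positive definite quadratic space $W$ over $\bbQ$ we have the Weil representation \cite{We} of $\bG(\bbA)$ on the Schwartz space of $Y\otimes W\otimes\bbA$, attached to the symplectic space $V\otimes W$ and the standard character $\mathbf e$ of $\bbA/\bbQ$. Orthogonal sums of quadratic spaces correspond to tensor products. The same space carries the Heisenberg operators $U(u)$, $u\in V\otimes W\otimes\bbA$, which satisfy
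$$U(u)U(u')=\mathbf e(\tfrac12\langle u,u'\rangle)U(u+u'),\qquad gU(u)g^{-1}=U(gu).$$
The functional $\Theta(\Phi)=\sum_{y\in Y\otimes W}\Phi(y)$ is invariant under $\bG(\bbQ)$ and under $U(u)$ for rational $u$. We write $\calS(W)$ for the Schwartz space of $Y\otimes W\otimes\bbA_f$. When $W=\bbQ$ with the form $x^2$ we write simply $\calS=\calS_S\otimes\calS^S$, for any finite set $S$ of primes, and we denote the local factors by $\calS_p$ and $\calS_\infty$.

If $f\in\calS_p$ is fixed by $g\in\bG(\bbQ_p)$ and by $U(gu-u)$, then
\begin{equation}\label{coherent}
g\,U(u)f=\xi_u(g)\,U(u)f,\qquad\text{where }\ \xi_u(g)=\mathbf e(\tfrac12\langle gu,u\rangle).
\end{equation}
For a large prime $\ell$ this applies to the characteristic function $f=\mathbf 1_\ell$ of the integral points, to $g\in\bG(\ell\bbZ_\ell)$, and to any $u$ such that $\ell u$ is integral. We fix such a vector $u=u_\ell$ for which the character $\chi_\ell=\xi_{u}$ of $\bG(\ell\bbZ_\ell)$ has order $\ell$. By the same formula, if $W$ has good reduction at $\ell$ and $w\in W$ is $\ell$-integral, then
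\begin{equation}\label{coherentW}
\bG(\ell\bbZ_\ell)\ \text{ acts on }\ U(u_\ell\otimes w)\mathbf 1_\ell\ \text{ by the character }\ \chi_\ell^{(w,w)}.
\end{equation}

\begin{lemma}\label{labels}
Let $\Lambda$ be a lattice, let $p$ be any prime, and let $\mathcal V$ be a neighborhood of the identity in the closure $\bar\Lambda_p$ of $\Lambda$ in $\Aut(\frg\otimes\bbQ_p)$. There are finitely many compact open subgroups $N_i<\bG(\bbQ_p)$, preserved by $\bar\Lambda_p$ and as small as we wish, and $N_i$-eigenvectors $f_i\in\calS_p$ with characters $\xi_i$, such that every element of $\bar\Lambda_p$ which preserves all the groups $\ker\xi_i$ lies in $\mathcal V$.
\end{lemma}

\begin{proof}
By compactness it suffices to find, for each $g\ne1$ in $\bar\Lambda_p$, one such character whose kernel is moved by $g$. For $x\in V\otimes\bbQ_p$ let $\mu_x$ be the functional $Z\mapsto\langle Zx,x\rangle$ on $\frg\otimes\bbQ_p$. These functionals span the dual space. If they were all eigenvectors of $g$, they would lie in a single eigenspace, because $V\otimes\bbQ_p$ is not a finite union of proper subvarieties. Then $g$ would be a scalar automorphism of a semisimple Lie algebra, that is, the identity. Hence there are $x$ and $Z_0$ with $\mu_x(Z_0)=0$ and $\mu_x(gZ_0)\ne0$.

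Let $\frg_0$ be a $\bar\Lambda_p$-stable $\bbZ_p$-lattice containing $Z_0$, and fix $0\ne f\in\calS_p$. Put $N=\exp(p^j\frg_0)$ and $u=p^{c-j}x$, where $c$ is large and $j$ is much larger than $c$. By \eqref{coherent}, $U(u)f$ is an eigenvector of $N$ with character
$$\exp(p^jZ)\mapsto\mathbf e(\tfrac12p^{2c-j}\mu_x(Z)).$$
Its kernel contains $\exp(p^jZ_0)$ but not $\exp(p^jgZ_0)$.
\end{proof}

\subsection{Theta forms.}
The following form is the one that underlies Kazhdan's construction.

\begin{lemma}\label{psi}
There is a closed $\bG(\bbR)$-equivariant $1$-form $\psi$ on $X$ with values in $\calS_\infty$ such that:
\begin{itemize}
\item[(i)] at each $z\in X$ we have $\psi_z(y)=\eta_z(y)\exp(-Q_z(y))$, where $\eta_z$ is a linear map $Y\otimes\bbR\to T_z^*X\otimes\bbC$ and $Q_z$ is a complex quadratic form with positive definite real part;
\item[(ii)] the $L^2$-norm of $b(z,z')=\int_z^{z'}\psi$ is unbounded on $X\times X$.
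\end{itemize}
\end{lemma}

\begin{proof}
We construct $\psi$ on $X_\bbC$ and restrict it to $X$. At the compact places take the Gaussian, which is invariant. At the remaining place use the Fock model based at a point with stabilizer $K_\infty<\SU(n,1)$; see \cite[Chapter~VIII]{BW}. It consists of the polynomials in $n$ variables $z_i$ for the positive directions and one variable $w$ for the negative direction. The monomials with $\deg_z-\deg_w=1$ span a subrepresentation $\mathcal L$. With a suitable labelling of the complexified tangent space $\frp=\frp^+\oplus\frp^-$, the $K_\infty$-types of $\mathcal L$ are $\Sym^j\frp^+$ for $j\ge1$.

The projection of $\frp$ onto $\frp^+=\langle z_1,\dots,z_n\rangle$ defines an equivariant $1$-form $\psi\neq 0$. It is closed because $\bigwedge^2\frp$ contains none of the $\Sym^j\frp^+$. In the Schr\"odinger model, Fock polynomials of degree one become linear forms multiplied by a Gaussian, which gives (i).

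Every pair of points in $X_\bbC$ is congruent under $\SU(n,1)$ to a pair in $X$. So if (ii) fails, then $b$ is bounded on $X_\bbC\times X_\bbC$. The circumcenter $c(z)$ of the set $b(z,X_\bbC)$ in the completion of $\mathcal L$ is fixed by the stabilizer of $z$, and is therefore zero. But $b(z,z')=c(z)-c(z')$, which contradicts $\psi\ne0$.
\end{proof}

For $\varphi\in\calS$ define a closed $1$-form on $X$ by
$$\theta(\varphi)=\Theta(\varphi\otimes\psi)=\sum_{y\in Y}\varphi(y)\psi(y).$$
The map $\theta$ is $\bG(\bbQ)$-equivariant, so $\varphi\mapsto[\theta(\varphi)]$ is a $\bG(\bbA_f)$-equivariant map $\calS\to\mathcal H$. We need a non-vanishing statement in which finitely many local components are prescribed.

\begin{proposition}\label{nonvanishing}
Let $S$ be a finite set of primes and let $E\subset\calS_S$ be a finite-dimensional subspace. There is $\varphi^S\in\calS^S$ such that the map $E\to\mathcal H$, $f\mapsto[\theta(f\otimes\varphi^S)]$, is injective.
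\end{proposition}

\begin{proof}
First let $E=\bbC f$. Fix a non-zero vector $\varphi\in f\otimes\calS^S$. Choose a $\bbZ$-lattice $V_0\subset V$ such that $U(V_0\otimes\hat\bbZ)$ fixes $\varphi$, and a torsion-free congruence subgroup $\Gamma$ which fixes $\varphi$ and preserves $V_0$. For $m$ prime to $S$ and $u\in m^{-1}V_0$ put
$$\theta_u=\theta(U(u_f)\varphi)=\Theta(\varphi\otimes U(-u_\infty)\psi),$$
where $u_f$ and $u_\infty$ are the finite and infinite components of $u$. The vector $U(u_f)\varphi$ lies in $f\otimes\calS^S$. Up to scalars of modulus one, $\theta_u$ depends only on $u$ modulo $V_0$, and $\Gamma$ permutes these forms.

Suppose that all the classes $[\theta_u]$ vanish. For a given $m$, choose a congruence subgroup $\Gamma'<\Gamma$ which fixes every $\theta_u$, and write $\theta_u=dF_u$ with $F_u$ of mean zero on $\Gamma'\backslash X$. For $z,z'\in X$, property $(\tau)$ gives
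\begin{equation}\label{poincare}
\int\Big|\int_{gz}^{gz'}\theta_u\Big|^2dg\ \le\ 4\int|F_u(gz)|^2dg\ \le\ \frac4\epsilon\int|\theta_u(gz)|^2dg,
\end{equation}
where $dg$ is the invariant probability measure on $\Gamma'\backslash\bG(\bbR)$. Average over $u\in m^{-1}V_0/V_0$. The two outer integrands become $\Gamma$-invariant, so we may integrate them over a fixed relatively compact fundamental domain for $\Gamma$.

For $\phi\in\calS_\infty$, the function $u\mapsto|\Theta(\varphi\otimes U(u)\phi)|^2$ is defined on the torus $(V\otimes\bbR)/V_0$. By Parseval's identity its mean is $c\|\phi\|^2$, with $c>0$ independent of $\phi$. Its averages over the $m$-torsion points converge to this mean, uniformly for $\phi$ in compact subsets of $\calS_\infty$. Letting $m\to\infty$ in \eqref{poincare}, we get $\|b(z,z')\|^2\le4\|\psi_z\|^2/\epsilon$. The right side does not depend on $z$, and this contradicts Lemma~\ref{psi}(ii).

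In general, use \eqref{coherentW} to choose a large prime $\ell\notin S$ and vectors $v_1,\dots,v_t\in\calS_\ell$, with $t=\dim E$, on which $\bG(\ell\bbZ_\ell)$ acts by distinct characters. Apply the first case to $S\cup\{\ell\}$ repeatedly. This gives vectors $\varphi_i\in v_i\otimes\calS^{S\cup\{\ell\}}$ such that the maps $f\mapsto[\theta(f\otimes\varphi_i)]$ have no common kernel on $E$. Their images lie in distinct eigenspaces, so we can take $\varphi^S=\sum_i\varphi_i$.
\end{proof}

\section{Normalizers of arithmetic lattices}\label{sec:norm}

The first tool computes a normalizer inside a finite quotient.

\begin{lemma}\label{frattini}
Let $M$ be an abelian normal subgroup of a finite group $\calG$, let $M_0\le M$, and put $\calN=N_\calG(M_0)$. Let $\calK\trianglelefteq\calN$ contain $M$ and an $\ell$-subgroup $T$, where $\ell\nmid|M|$ and $C_M(T)=1$. Then there is a subgroup $B$ with $T\le B\le\calK$ and $N_\calG(B)/B\cong\calN/\calK$.
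\end{lemma}

\begin{proof}
Take a Sylow $\ell$-subgroup $Q\ge T$ of $\calK$ and put $B=M_0N_\calK(Q)$. Since $N_M(Q)=C_M(Q)=1$, we have $B\cap M=M_0$. Hence $N_\calG(B)\le\calN$. As $B$ contains a Sylow normalizer of $\calK$, we have $N_\calK(B)=B$. Finally $N_\calN(Q)$ normalizes $B$, and $\calN=\calK N_\calN(Q)$ by the Frattini argument.
\end{proof}

The second tool passes from a maximal lattice to the whole group $H$.

\begin{proposition}\label{outer}
Let $\Lambda$ be a maximal lattice, and let $\Gamma<\bG(\bbQ)$ be a torsion-free congruence subgroup which is normal in $\Lambda$. Let $B_1<\Lambda$ have finite index. Suppose that $H^1(\Gamma,\bbQ)$ has a $\Lambda$-invariant subspace $\calU\ne0$ in which $B_1$ fixes no non-zero vector. Then for every sufficiently large prime $q$ there is a subgroup $B<B_1$ of index $q^{\dim\calU}$ with
$$N_H(B)/B\cong N_\Lambda(B_1)/B_1.$$
\end{proposition}

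\begin{proof}
View $\calU$ as a space of harmonic forms on $X$. Its stabilizer in $H$ is closed and contains $\Lambda$. If this stabilizer were not discrete, it would contain the identity component $H^\circ$, by Borel density. The simple group $H^\circ$ would then act trivially on $\calU$, because $\Gamma$ does. But $X$ has no non-zero invariant $1$-form. So the stabilizer is discrete, and by maximality it equals $\Lambda$.

Let $M$ be the reduction modulo $q$ of the image of $\Gamma$ in $\Hom(\calU,\bbQ)$. For $q\nmid[\Lambda:\Gamma]$, the Schur--Zassenhaus theorem extends $\Gamma\to M$ to an epimorphism $\Lambda\to M\rtimes(\Lambda/\Gamma)$, and $M^{B_1}=0$. Let $R$ be the preimage of the complement $\Lambda/\Gamma$, and put $B=B_1\cap R$.

Let $B_1^c$ be the closure of $B_1$ in the congruence topology, and let $\Lambda'=N_H(B_1^c)$. Choose finite-index subgroups $\Delta$ and $\Delta'$ of $B_1\cap\Gamma$ which are normal in $\Lambda$ and in $\Lambda'$, respectively. None of these groups depends on $q$. For large $q$ both $\Delta$ and $\Delta'$ map onto $M$, so $B_1=\Delta B=\Delta'B$ and $[B_1:B]=|M|$. The congruence completion of $\Delta'$ has finite abelianization, so for large $q$ the group $B\cap\Delta'=\ker(\Delta'\to M)$ is dense in $\Delta'$. Hence the closure of $B$ is $B_1^c$.

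Let $g\in N_H(B)$. Then $g\in\Lambda'$, so $g$ normalizes $\Delta'$ and $B\cap\Delta'$. It therefore preserves the reduction modulo $q$ of $\calU\cap H^1(\Delta',\bbZ)$. Since $\Lambda'$ acts on $H^1(\Delta',\bbZ)$ through a finite group, for large $q$ this forces $g\calU=\calU$. Thus $g\in\Lambda$, and $g$ normalizes $\Delta B=B_1$.

Write the image of $g$ in $M\rtimes(\Lambda/\Gamma)$ as $m\bar g$. Both $m\bar g$ and $\bar g$ normalize the image $B_1\Gamma/\Gamma$ of $B$. So $m$ normalizes it as well, which means that $m\in M^{B_1}=0$. We conclude that $N_H(B)=N_\Lambda(B_1)\cap R$. As $\Lambda=\Delta R$, this group maps onto $N_\Lambda(B_1)/B_1$, with kernel $B$.
\end{proof}

\section{Isometry groups of arithmetic hyperbolic manifolds}\label{sec:isom}

The proof of Theorem~\ref{main} has a geometric part, which produces a virtually unipotent representation of a maximal lattice, and an algebraic part, which finds $G$ as a quotient of a normalizer in its image.

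\medskip\noindent\textbf{The geometric construction.}
Let $e_1,\dots,e_r$ be the standard orthonormal basis of $W=\bbQ^r$. Let $w_1,\dots,w_r$ be a basis of $W$ whose Gram--Schmidt orthonormalization is $e_1,\dots,e_r$. For $J\subset I\subset\{1,\dots,r\}$, let $W_I$ be the span of the $w_i$ with $i\in I$, and let $W_{I/J}$ be the orthogonal complement of $W_J$ in $W_I$. Put $I_j=\{1,\dots,j\}$. We choose the basis so that
\begin{equation}\label{generic}
W_{I/J}=\bbQ e_j\quad\text{only for }(I,J)=(I_j,I_{j-1}).
\end{equation}
It is enough that whenever $W_{I/J}$ is a line, its generator involves $w_i$ exactly for $i\in I$ and is orthogonal to $w_i$ exactly for $i\in J$. This condition is open. It holds for a real basis with $(w_i,w_j)=1+\delta_{ij}$, and hence for some rational basis.

Given non-zero $\varphi_1,\dots,\varphi_r\in\calS$, use the basis $(e_j)$ to form
$$\Phi=\varphi_1\otimes\dots\otimes\varphi_r\in\calS(W).$$
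Let $E_I$ be the smallest subspace of $\calS(W_I)$ such that $\Phi\in E_I\otimes\calS(W_I^\perp)$. It is finite-dimensional, and $E_{I_j}$ is the line spanned by $\varphi_1\otimes\dots\otimes\varphi_j$. Put $E=\bigoplus_IE_I$. We call $\Hom(E_I,E_J)$, for $J\subsetneq I$, a \emph{root space}. The line $\Hom(E_{I_j},E_{I_{j-1}})$ is the \emph{$j$-th simple root space}.

\begin{proposition}\label{flat}
Let $\Lambda_0<\bG(\bbQ)$ be a congruence subgroup which preserves every $E_I$, and let $\pi_0$ be its representation on $E$. There is a representation $\rho_0$ of $\Lambda_0$ on $E$ such that $\rho_0(\gamma)\pi_0(\gamma)^{-1}-1$ lies in the sum of the root spaces for all $\gamma$. For $\gamma\in\ker\pi_0$, the component of $\rho_0(\gamma)$ in the $j$-th simple root space is the period of $\theta(\varphi_j)$ along $\gamma$.
\end{proposition}

\begin{proof}
For $i\in I$ put $J=I\smallsetminus\{i\}$, and let $\nu_{I,i}$ be the unit vector in $W_{I/J}\otimes\bbR$ with $(\nu_{I,i},w_i)>0$. Define a $1$-form $\vartheta_{I,i}$ with values in $\Hom(E_I,E_J)$ by
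$$(\vartheta_{I,i}\Psi)(y)=\sum_{y'\in Y\otimes W_{I/J}}\Psi(y+y')\,\psi(y'\cdot\nu_{I,i}).$$
Here $y'\cdot\nu\in Y\otimes\bbR$ is the contraction with the inner product of $W$. This is the theta form of the line $W_{I/J}$, applied to one tensor factor of $\calS(W_I)$. So it is closed and $\Lambda_0$-equivariant, and $\vartheta_{I_j,j}=\theta(\varphi_j)$.

If $(\nu,\nu')$ is an orthonormal basis of a real plane, Lemma~\ref{psi}(i) gives
$$\psi(y\cdot\nu)\wedge\psi(y\cdot\nu')=\eta(y\cdot\nu)\wedge\eta(y\cdot\nu')\,\exp\big(-Q(y\cdot\nu)-Q(y\cdot\nu')\big).$$
This is unchanged when the basis is rotated, and changes sign when it is reflected. For distinct $i,j\in I$, the pairs $(\nu_{I\smallsetminus\{i\},j},\nu_{I,i})$ and $(\nu_{I\smallsetminus\{j\},i},\nu_{I,j})$ are oppositely oriented orthonormal bases of $W_{I/J}\otimes\bbR$, where now $J=I\smallsetminus\{i,j\}$. Summing over $Y\otimes W_{I/J}$ we obtain
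$$\vartheta_{I\smallsetminus\{i\},j}\wedge\vartheta_{I,i}+\vartheta_{I\smallsetminus\{j\},i}\wedge\vartheta_{I,j}=0.$$
Thus $\vartheta=\sum_{I,i}\vartheta_{I,i}$ satisfies $d\vartheta=0$ and $\vartheta\wedge\vartheta=0$. We take for $\rho_0$ the holonomy of the flat connection $d+\vartheta$ on $\Lambda_0\backslash(X\times E)$.
\end{proof}

Now let $G$ be as in Theorem~\ref{main}. Put $F=F(G)$ and $A=G/F$, and let $S$ and $\tilde A\to A$ exhibit $A$ as a congruence section. We enlarge $S$ by a prime $p_0$ at which $\tilde A$ is trivial. Let $\Pi$ be the set of prime divisors of $|F|$, or $\Pi=\{2\}$ if $F=1$. We make the following choices, in order.

\smallskip\emph{Step 1: the maximal lattice.}
Choose a compact open subgroup $K<\bG(\bbA_f)$ containing $\tilde A$, and a maximal lattice $\Lambda$ containing the image of $\bG(\bbQ)\cap K$.

\smallskip\emph{Step 2: labels.}
Apply Lemma~\ref{labels} at each prime in $S$. List the resulting triples as $(N_i,\xi_i,f_i)$, $1\le i\le t$, with $N_i<K$. We regard $f_i$ as a vector in $\calS_S$ by tensoring it with non-zero vectors at the other primes. Let $\lambda_0=(\ker\xi_1,\dots,\ker\xi_t)$. Its finitely many images under $\Lambda$ are called \emph{labels}. The group $\tilde A$ also permutes the labels, and we put $\Sigma=\tilde A\lambda_0$. By taking the neighborhoods $\mathcal V$ small enough we arrange that:
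\begin{itemize}
\item[(a)] the stabilizer $A_0$ of $\lambda_0$ in $\tilde A$ maps trivially to $A$, so that there is an equivariant map $\Sigma\to A$;
\item[(b)] the stabilizer of $\Sigma$ in $\Lambda$ is torsion-free.
\end{itemize}
For (a) we use that $\tilde A\to A$ factors through the adjoint action. For (b), note that an element preserving $\Sigma$ fixes the components of $\lambda_0$ at $p_0$, and choose a torsion-free subgroup as $\mathcal V$ at that prime.

Let $\mathcal E_i$ be the span of $A_0f_i$, and let $\bar A_0$ be the finite group through which $A_0$ acts on $\bigoplus_i\mathcal E_i$.

\smallskip\emph{Step 3: segments.}
Put $\kappa=2|G|(|G|+3)$ and $r=(2\kappa+1)t|\bar A_0|$, and choose the basis $(w_j)$ as above. Divide $\{1,\dots,r\}$ into $2\kappa+1$ consecutive \emph{segments} of equal length. Assign to each index $j$ a \emph{type} $i(j)\in\{1,\dots,t\}$, so that each type occurs $|\bar A_0|$ times in each segment. Fix an index $j_*$ in the middle segment.

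\smallskip\emph{Step 4: the vectors $\varphi_j$.}
Choose distinct large primes $\ell_1,\dots,\ell_r$ outside $S\cup\Pi$. We require that $T_j=\bG(\ell_j\bbZ_{\ell_j})$ lies in $K$ and is preserved by $\Lambda$, and that every decomposition $W=W_I\oplus W_I^\perp$ has good reduction at $\ell_j$. We also require that the squared length of the projection of $e_j$ to any $W_{I/J}$ is either zero or an $\ell_j$-adic unit.

Let $\varphi_j$ have component $f_{i(j)}$ at $S$, component $U(u_{\ell_j})\mathbf 1_{\ell_j}$ at $\ell_j$, and component $\mathbf 1_{\ell_i}$ at $\ell_i$ for $i\ne j$. By Proposition~\ref{nonvanishing} we can choose its remaining component so that
\begin{equation}\label{inj}
\varphi\mapsto[\theta(\varphi)]\ \text{ is injective on the span of }A_0\varphi_j,
\end{equation}
which is a copy of $\mathcal E_{i(j)}$.

\smallskip\emph{Step 5: induction to $\Lambda$.}
The component of $\Phi$ at $\ell_j$ is $U(u_{\ell_j}\otimes e_j)\mathbf 1_{\ell_j}$, which is a pure tensor for every decomposition $W_I\oplus W_I^\perp$. By \eqref{coherentW}, the group $T_j$ acts on each $E_I$ by scalars, and
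\begin{equation}\label{roots}
T_j\text{ acts trivially on }\Hom(E_I,E_J)\quad\Longleftrightarrow\quad e_j\perp W_{I/J}.
\end{equation}
Let $\Lambda_0<\bG(\bbQ)\cap K$ be a torsion-free congruence subgroup which acts by scalars on each $E_I$ and whose closure contains all the $T_j$. Induce $\rho_0$ and $\pi_0$ to representations $\rho$ and $\pi$ of $\Lambda$. Their common space is a sum of copies of $E$, called \emph{blocks}, indexed by $\Lambda/\Lambda_0$. The block $g\Lambda_0$ is given the label $g\lambda_0$; we shrink $\Lambda_0$ at $S$ so that it fixes $\lambda_0$. The \emph{base block} is the one indexed by $\Lambda_0$.

Let $P$ be the unipotent group of matrices $1+x$, where $x$ is block diagonal and lies in the sum of the root spaces in each block. Then $\rho(\gamma)\in P\pi(\gamma)$ for all $\gamma\in\Lambda$. The group $\Gamma=\ker\pi$ is a congruence subgroup contained in $\Lambda_0$, so $\pi$ extends continuously to a homomorphism $K\to\pi(\Lambda)$. Since $\Lambda$ preserves $T_j$, the $\ell_j$-group $\pi(T_j)$ is normal in $\pi(\Lambda)$. It preserves each block and acts on each of its root spaces by a character, and \eqref{roots} holds in every block.

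\smallskip
For $p\in\Pi$ fix an isomorphism $\bbC\cong\overline{\bbQ}_p$. Since $\Lambda$ is finitely generated, $\rho$ becomes a representation over a finite extension of $\bbQ_p$. The closure $L_p$ of $\rho(\Gamma)$ is a compact unipotent group, hence a pro-$p$ group. Its Lie algebra $\frl_p$ is the $\bbQ_p$-span of $\log L_p$.

\begin{proposition}\label{units}
After conjugating $\rho$ by an element of $P$ depending on $p$, the closure of $\rho(\Lambda)$ is $L_p\rtimes\pi(\Lambda)$. Moreover, for every segment $\{j'+1,\dots,j''\}$ there is an element $x\in\frl_p$ such that:
\begin{itemize}
\item[(i)] in each block, $x$ lies in the line $\Hom(E_{I_{j''}},E_{I_{j'}})$;
\item[(ii)] $x$ is non-zero in the base block, and is zero in all blocks whose label is not $\lambda_0$;
\item[(iii)] $x$ commutes with $\pi(A_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
The group $T=\prod_j\pi(T_j)$ has order prime to $p$. It therefore lifts to the closure of $\rho(\Lambda)$, uniquely up to conjugation by $L_p$. The first cohomology of a finite group with values in a unipotent group of characteristic zero is trivial. So after conjugating by an element of $P$ we may assume that the lift is $T$ itself. By uniqueness, each coset of $L_p$ contains an element $v\pi(\gamma)$, with $v\in P$, which normalizes $T$. Then $v$ normalizes $T$, and so centralizes it. By \eqref{roots} the group $T$ acts non-trivially on every root space, whence $v=1$. This proves the first assertion.

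For $\gamma\in\Gamma$, average $\log\rho(\gamma)$ under conjugation by the groups $\pi(T_i)$ with $i\ne j$. By \eqref{generic} and \eqref{roots}, only the $j$-th simple root space of each block survives. These components were not changed by the conjugation above. We obtain a $\pi(\Lambda)$-equivariant linear map
$$x_j\colon H_1(\Gamma,\bbQ)\to\frl_p,$$
whose entry in the block $g\Lambda_0$ is the pairing with the class $g[\theta(\varphi_j)]$.

Let $H_i\subset H_1(\Gamma,\bbQ)$ be the direct summand on whose complexification $N_i$ acts through characters with kernel $\ker\xi_i$. It is defined over $\bbQ$ and is invariant under $A_0$. If $j$ has type $i$, then $g[\theta(\varphi_j)]$ is an eigenvector of $N_i$ whose character has kernel $g(\ker\xi_i)$. It therefore vanishes on $H_i$ unless $g$ preserves $\ker\xi_i$. So for any $\gamma_j\in H_{i(j)}$ the product
$$y=x_{j'+1}(\gamma_{j'+1})\cdots x_{j''}(\gamma_{j''})$$
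vanishes in all blocks with label different from $\lambda_0$. It is an iterated commutator of its factors, so $y\in\frl_p$. Let $x$ be the average of $y$ under conjugation by $\pi(A_0)$. Its entry in the base block is
\begin{equation}\label{entry}
\frac1{|\bar A_0|}\sum_{a\in\bar A_0}\ \prod_j\ \int_{\gamma_j}\theta(a\varphi_j).
\end{equation}

It remains to make this number non-zero. By \eqref{inj}, the functionals on $\mathcal E_{i(j)}$ defined by the classes $\gamma_j\in H_{i(j)}$ span the complex dual space. Since \eqref{entry} is multilinear, it suffices to make it non-zero with arbitrary complex functionals. Choose $\alpha_i\in\mathcal E_i^*$ which is non-zero at every point of $\bar A_0f_i$. To the indices of type $i$ in the segment assign the functionals $\alpha_i\circ a'$, one for each $a'\in\bar A_0$. Every summand then equals $\prod_i\prod_{a'}\alpha_i(a'f_i)\ne0$.
\end{proof}

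As the primes in $\Pi$ are distinct, these representations together give a homomorphism with dense image from $\Lambda$ to the profinite group
$$\calG=\Big(\prod_{p\in\Pi}L_p\Big)\rtimes\pi(\Lambda).$$
Let $\mathfrak j$ be the sum, over all blocks, of the root spaces $\Hom(E_I,E_J)$ with $I\supset I_{j_*}$ and $J\subset I_{j_*-1}$. It is normalized by $P$ and $\pi(\Lambda)$, and $\mathfrak j^2=0$. Hence
$$M_p=L_p\cap(1+\mathfrak j),\qquad M=\prod_{p\in\Pi}M_p$$
are closed abelian normal subgroups of $\calG$. By \eqref{roots}, the group $T_*=\pi(T_{j_*})$ satisfies $C_M(T_*)=1$.

\medskip\noindent\textbf{The algebraic result.}
We now encode $G$ in a closed subgroup of $M$.

\begin{proposition}\label{encode}
There is a closed subgroup $M_0\le M$ whose normalizer $\calN$ in $\calG$ preserves the set of labels $\Sigma$ and admits a continuous epimorphism onto $G$ with kernel containing $M$ and $T_*$.
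\end{proposition}

\begin{proof}
For $p\in\Pi$ write $F=F_p\times F_{p'}$, where $F_p$ is the Sylow $p$-subgroup, and put $G_p=G/F_{p'}$. Then $G$ is the fiber product of the groups $G_p$ over $A$. Put $\tilde G=G\times_A\tilde A$. We first work with one prime $p$.

\smallskip\emph{A family of rings.}
On the set $\Omega=G_p\times\{0,1\}$ consider the following partitions: the partition into points; the partition consisting of $G_p\times\{0\}$ and the remaining points; and, for each $c\in G_p$, the partition into the pairs $\{(g,0),(gc,1)\}$. If $G_p\ne1$, the permutations preserving each of these partitions are exactly the left translations by $G_p$. If $G_p=1$ then $G=1$, and the homomorphism to $G_p$ below is understood to be the trivial one.

Both $\Sigma$ and $\Omega$ map to $A$. For $\lambda\in\Sigma$ let $\Omega_\lambda$ be the fiber of $\Omega$ over the image of $\lambda$. It has $d=2|F_p|$ elements. The group $\tilde G$ acts on $\bigoplus_{\lambda\in\Sigma}\bbF_p^{\Omega_\lambda}$ and permutes the summands transitively. The stabilizer of the summand $\lambda_0$ acts on it through the $p$-group $F_p$. Choose a basis of this summand in which the action is upper unitriangular, and carry it to each of the other summands by an element of $\tilde G$. In these bases an element $(g,a)\in\tilde G$ acts as
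\begin{equation}\label{wreath}
\bar v\cdot a,\qquad\bar v\in\GL_d(\bbF_p)^\Sigma\ \text{ upper unitriangular},
\end{equation}
where $a$ permutes $\Sigma$.

Let $O=\bbZ_p[\zeta]$, where $\zeta$ is a primitive $\ell_{j_*}$-th root of unity, and let $R=\Mat_d(O)^\Sigma$. The ring $O/pO$ is a field, and our bases identify $R/pR$ with $\prod_\lambda\End((O/pO)^{\Omega_\lambda})$. Multiplication operators embed the algebra of functions $\Omega\to O/pO$ into this product. For each of the partitions above, take the preimage in $R$ of the functions that are constant on its parts. Together with $R$ itself, this gives subrings
$$R_1,\dots,R_s\subset R,\qquad s=|G_p|+3,$$
each containing $O$ and $pR$. A ring automorphism of $R$ which preserves all of them permutes the minimal idempotents of the algebra of functions on $\Omega$, and preserves each partition. We obtain a homomorphism
\begin{equation}\label{decode}
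\Aut(R;R_1,\dots,R_s)\to G_p.
\end{equation}
If $v\in\GL_d(\bbZ_p)^\Sigma$ is a unitriangular lift of $\bar v$ in \eqref{wreath}, then conjugation by $va$ belongs to this group, and \eqref{decode} sends it to the image of $g$.

\smallskip\emph{The subgroup $M_{0,p}$.}
Take the middle segment, the $d-1$ segments before it, and the $sd-1$ segments after it. Let $y_1,\dots,y_{(s+1)d-1}\in\frl_p$ be the corresponding elements from Proposition~\ref{units}, so that $y_d$ belongs to the middle segment. The group $T_*$ centralizes $y_i$ for $i\ne d$. Replace $y_d$ by its projection to the $\bbQ_p[T_*]$-isotypic component which contains the character of its entry in the base block. This preserves (i)--(iii), because $T_*$ commutes with $\pi(\tilde A)$. Now $\bbZ_p[T_*]$ acts on $y_d$ through a quotient that we identify with $O$.

For $\lambda=a\lambda_0\in\Sigma$ and $1\le i<j\le(s+1)d$ put
$$y^\lambda_{ij}=\pi(a)\,y_iy_{i+1}\cdots y_{j-1}\,\pi(a)^{-1}\in\frl_p.$$
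By (iii) this does not depend on the choice of $a$. By (i) and (ii) these elements are non-zero, they multiply like matrix units for a fixed $\lambda$, and products with different labels vanish. Conjugation by $\pi(\tilde A)$ permutes the superscripts. After multiplying all the $y_i$ by a high power of $p$, we may assume that $1+y\in L_p$ for every $y$ in the $\bbZ_p$-span of the $y_{ij}^\lambda$.

The elements $y^\lambda_{ij}$ with $i\le d<j$ lie in $\mathfrak j$. Their $O$-span consists of $\Sigma$-tuples of $d\times sd$ matrices, and we identify it with $R^s$ by cutting these into $s$ consecutive square matrices. Define
$$M_{0,p}=1+(R_1\oplus\dots\oplus R_s)\le M_p.$$
It is normalized by $T_*$. Given $(g,a)\in\tilde G$, take $v$ as above and use the $y_{ij}^\lambda$ to regard $\mathrm{diag}(v,\dots,v)$, with $s+1$ entries, as an element $v_p\in L_p$. Then $v_p\pi(a)$ acts on each factor of $R^s$ as conjugation by $va$. So it also normalizes $M_{0,p}$.

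\smallskip\emph{The normalizer of $M_{0,p}$.}
Call a block \emph{full} if the projection of $M_{0,p}-1$ to it spans a space of dimension $sd^2$ over $\overline{\bbQ}_p$. This happens exactly when its label $\lambda$ belongs to $\Sigma$ and all the $y_{ij}^\lambda$ are non-zero in it. Each $\lambda\in\Sigma$ is the label of a full block, namely of a translate of the base block. In a full block $\beta$, let $V_\beta$ be the sum of the images of the elements of $M_{0,p}-1$. It is the sum of $d$ of the lines $E_{I_j}$. We scale a basis of these lines so that the $y^\lambda_{ij}$ with $j\le d$ act as matrix units, and we let $O$ act through the character by which $T_*$ acts on the entry of $y^\lambda_{d,d+1}$ in $\beta$. This gives an embedding of unital rings
$$R\hookrightarrow\prod_{\beta\text{ full}}\End(V_\beta).$$

Let $\sigma\in\calG$ normalize $M_{0,p}$. Then $\sigma$ permutes the full blocks and the spaces $V_\beta$. In particular it preserves $\Sigma$, and it acts by conjugation on $\prod_\beta\End(V_\beta)$. We claim that it preserves every $R_i$.

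Filter the sum of the full blocks by the subspaces $\mathcal F_m=\bigoplus_{\beta}\bigoplus_{|I|\le m}E_I$. They are $\sigma$-invariant. Let $E_{I_m}$ and $E_{I_{m'}}$ be the lines corresponding to the first and last columns of the $i$-th square matrix. Take the elements of $M_{0,p}-1$ which vanish on $\mathcal F_{m-1}$, and restrict them to $\mathcal F_{m'}$. The resulting additive group of maps $\mathcal F_{m'}\to\bigoplus_\beta V_\beta$ is $\sigma$-invariant. After scaling the columns in each block, it is the ring $R_i$. Since $1\in R_i$, the set of elements of $\prod_\beta\End(V_\beta)$ which carry it into itself by left multiplication is exactly $R_i$. This proves the claim.

By \eqref{decode} we get a continuous homomorphism $N_\calG(M_{0,p})\to G_p$. It is trivial on $M$ and $T_*$, which act trivially on the spaces $V_\beta$. It sends $v_p\pi(a)$ to the image of $g$. The idempotent of a point of $\Omega$ is supported on exactly those labels which have the same image in $A$ as that point. So the image of $\sigma$ in $A=G_p/F_p$ is determined by the action of $\sigma$ on $\Sigma$.

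\smallskip\emph{All primes together.}
Put $M_0=\prod_{p\in\Pi}M_{0,p}$, so that $\calN=\bigcap_pN_\calG(M_{0,p})$. By the last remark the homomorphisms $\calN\to G_p$ agree over $A$, and hence define a homomorphism $\calN\to G$. For $(g,a)\in\tilde G$, the element $(v_p)_{p\in\Pi}\cdot\pi(a)$ lies in $\calN$ and maps to $g$. So this homomorphism is onto.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{main}.}
We first pass to a finite quotient of $\calG$. Choose an open normal subgroup $\calG_1$ of $\calG$, contained in $\prod_pL_p$, such that $\calN\cap\calG_1$ maps trivially to $G$. Then the epimorphism of Proposition~\ref{encode} extends to $\calN\calG_1$.

Let $M^{(m)}$ be the group of $m!$-th powers in $M$, which is open in $M$. The normalizers $\calN_m$ of the groups $M_0M^{(m)}$ form a decreasing sequence of open subgroups with intersection $\calN$. By compactness we can fix $m$ with $\calN\le\calN_m\le\calN\calG_1$. Thus $\calN_m$ preserves $\Sigma$ and maps onto $G$, with kernel $\calK$ containing $M$ and $T_*$.

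Choose an open normal subgroup $\calG_2$ of $\calG$ with $\calG_2\le\calK\cap\calG_1$ and $\calG_2\cap M\le M^{(m)}$. In $\calG/\calG_2$, the normalizer of the image of $M_0M^{(m)}$ is $\calN_m/\calG_2$. The group $T_*$ has no non-trivial fixed point in the image of $M$, because the action is coprime. Lemma~\ref{frattini} now gives a subgroup of $\calG/\calG_2$ whose preimage $B_1$ in $\Lambda$ satisfies
$$N_\Lambda(B_1)/B_1\cong G,\qquad T_*\le\pi(B_1).$$
The group $B_1$ preserves $\Sigma$, so it is torsion-free by Step~2(b).

Let $\calU$ be the sum of the non-trivial $T_*$-isotypic components of $H^1(\Gamma,\bbQ)$. It is $\Lambda$-invariant because $T_*$ is normal in $\pi(\Lambda)$. It is non-zero because its complexification contains $[\theta(\varphi_{j_*})]$, and $B_1$ fixes no non-zero vector in it. Proposition~\ref{outer} gives subgroups $B<B_1$ of arbitrarily large index with $N_H(B)/B\cong G$. The closed manifolds $B\backslash X$ are commensurable with $\calM$, have unbounded volumes, and have isometry group $G$. \qed

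\medskip\noindent\textbf{Proof of the corollaries.}
Subgroups of congruence sections are congruence sections. So are products of congruence sections which come from disjoint sets of primes.

For each $m$ there are infinitely many primes $p\equiv1\pmod m$ at which $\bG$ splits. The order of the center of $\bG$ is fixed, so split tori show that every cyclic group is a congruence section at infinitely many primes. Hence every finite abelian group is a congruence section. This proves Corollary~\ref{cor1}.

Let $p$ be any prime and $v\mid p$ a place of $k$. A non-degenerate skew-Hermitian form of rank at least $4$ over $D\otimes k_v$ splits off a hyperbolic plane. If $n\ge4m+7$, then $V$ has rank at least $2m+4$ over $D$. So $V\otimes k_v$ is the orthogonal sum of $m+1$ hyperbolic planes and a non-zero complement. The resulting embedding of $\SL_{m+1}(\bbQ_p)$ in the unitary group lifts to $\bG(\bbQ_p)$. Its image meets the center trivially, since it acts trivially on the complement. Therefore, if $n\geq 4m+7$, every subgroup of a product of groups $\GL_m(\bbF_p)$ over finitely many distinct primes is a congruence section.

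The group $F(G)$ is the intersection of the centralizers of the factors $C_1,\dots,C_l$ of a chief series of $G$. So $G/F(G)$ embeds in $\prod_i\Aut(C_i)$. If $C_i$ is abelian of order $p^m$, then $\Aut(C_i)=\GL_m(\bbF_p)$. For solvable $G$, collecting the factors with the same prime shows that we may take $m\le\log_2|G|$ in the previous paragraph. This gives the explicit bound.

If $C_i=Q^j$ with $Q$ non-abelian simple, then $\Aut(C_i)=\Aut(Q)\wr\Sym(j)$. By the classification of finite simple groups, $\Aut(Q)$ has a faithful representation of degree $O(\log|Q|)$ over some prime field. For alternating groups use the permutation module. For groups of Lie type, view the adjoint module as a space over the prime field, on which the inner, diagonal and field automorphisms act, and induce from this subgroup of bounded index. The finitely many remaining groups affect only the constant. Hence $\Aut(C_i)$ has a faithful representation of degree $O(\log|C_i|)$ over a prime field, and we may take $m=O(\log|G|)$. This proves Corollary~\ref{cor2}. \qed

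\begin{remark}
The lattices $B$ constructed here contain a term of the lower central series of a congruence subgroup. In a fixed dimension, the finite quotients obtained in this way involve only finitely many alternating groups. A complete positive solution of the problems in \cite{BC,BL} would therefore need finite quotients of a different kind. The method also says nothing about the trialitarian manifolds of type~III in dimension $7$, since $\mathcal H=0$ for them by a theorem of Bergeron and Clozel \cite{BeC}.
\end{remark}

\end{document}
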